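\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cat}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\qdim}{\operatorname{qdim}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\GG}{\mathbb{G}'}

\begin{document}
\title[Anchored State Sums]{Anchored State Sums and Modified Turaev-Viro
Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the state sum of modified $6j$-symbols defined by
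Geer, Patureau-Mirand and Turaev is a topological invariant. We extend the sum
to triangulations whose vertices need not lie on the link, and show that the
extension is unchanged by subdivision. The proof uses the original hypotheses
and requires no theorem on moves between triangulations, spines or handle
decompositions.
\end{abstract}

\maketitle

\section*{Introduction}

State sums of $6j$-symbols have been a source of $3$-manifold invariants since
the work of Turaev and Viro \cite{TV} and of Barrett and Westbury \cite{BW}.
Their constructions need non-zero quantum dimensions. Geer, Patureau-Mirand and
Turaev \cite{GPT} lifted this restriction by means of modified dimensions.
Their sum is attached to a closed oriented $3$-manifold $M$, a non-empty link
$L\subset M$ and a cohomology class. It is computed on an $H$-triangulation,
in which $L$ runs along edges and visits every vertex. Their main theorem
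\cite[Theorem 22]{GPT} asserts that the sum is a topological invariant.

The condition that $L$ visits every vertex is destroyed by subdivision, and
this is the chief difficulty. The proof in \cite{GPT} relies on a theorem of
Baseilhac and Benedetti \cite[Proposition 4.23]{BB}, derived from the
Matveev-Piergallini calculus of spines, which connects any two
$H$-triangulations by local moves. It also needs the Biedenharn-Elliott,
orthonormality and bubble identities, and a separate argument with spines to
change the cocycle. The same moves underlie \cite{GKT} and \cite{GP}. A second
route is skein theory. Continuing the line of \cite{CGPT}, Costantino, Geer,
Ha\"ioun and Patureau-Mirand \cite{CGHP} recover the invariant from a homotopy
quantum field theory. They start from a non-degenerate modified trace and
chromatic maps, and use a graded version of Juh\'asz's presentation of the
cobordism category.

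Here we remove the difficulty by allowing vertices off the link. At each such
vertex we alter the contraction along one triangle, called its anchor. A single
local formula, the value of the sum on a cone over a disc, shows that the
result is independent of the anchors and of the cocycle, and is unchanged by
subdivision. The theorem follows because two triangulations have a common
subdivision. We take only the definitions from \cite{GPT}. The other
prerequisites are the planar calculus of pivotal categories and elementary PL
topology \cite[Chapter 2]{RS}. In particular, the theorems of Alexander, Pachner
and Reidemeister-Singer are not used.

Several ingredients have antecedents. The two steps in the proof of
Lemma~\ref{L:cone} are the usual gluing rules of Turaev-Viro theory, see
\cite{BK,TVi}. Anchors play the role of the maximal tree with which Freidel and
Louapre \cite{FL} fix the gauge in the Ponzano-Regge model. The tensors placed
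on them correspond to endomorphisms whose partial trace is the identity, a tool
found in \cite[Section 1]{CGHP}. The induction in
Proposition~\ref{P:anchors} adapts Lov\'asz's leaf exchange argument for
spanning trees \cite{Lo}. Bisection of cells is classical in PL topology; for
its use with state sums see \cite{BK,Ki}.

\section{Pivotal categories and trivalent graphs}

This section and the next recall the setting of \cite{GPT}. Let $\cat$ be a
pivotal tensor Ab-category whose ground ring $K=\End(\unit)$ is a field. Denote
its evaluations by $d_V:V^*\otimes V\to\unit$ and $d'_V:V\otimes V^*\to\unit$.

We fix \emph{basic data}. These consist of non-zero objects $\{V_i\}_{i\in I}$
with $\End(V_i)=K\Id$ and $\Hom(V_i,V_j)=0$ for $i\ne j$, an involution
$i\mapsto i^*$ of $I$, and isomorphisms $w_i:V_i\to V_{i^*}^*$ with
\begin{equation}\label{E:w}
d_{V_i}(w_{i^*}\otimes\Id)=d'_{V_{i^*}}(\Id\otimes w_i):
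V_{i^*}\otimes V_i\to\unit .
\end{equation}
We also fix a \emph{t-ambi pair}: a subset $I_0\subset I$ and a function
$\qd:I_0\to K$, both invariant under the involution, with the following
property. Take a connected ribbon graph in $S^2$ with trivalent coupons and
with edges colored by objects $V_i$. Cut an edge colored by $V_i$ with
$i\in I_0$, and let $\lambda\Id_{V_i}$ be the value of the resulting planar
diagram. Then $\qd(i)\lambda$ does not depend on the edge.

Set $H(i,j,k)=\Hom(\unit,V_i\otimes V_j\otimes V_k)$. The pivotal structure
identifies these spaces under cyclic permutations of $i,j,k$. Let
$\Gamma\subset S^2$ be a connected trivalent graph whose oriented edges are
labeled in $I_0$, so that reversing an edge changes $i$ to $i^*$. A vertex with
incoming labels $i,j,k$, in cyclic order, carries the space $H(i,j,k)$. Put a
vector at each vertex and join the two legs on each edge by \eqref{E:w}. Once
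the $w_i$ are absorbed into the coupons, this is a ribbon graph as above. Its
number $\qd(i)\lambda$ is a multilinear function of the vectors, denoted
$\GG(\Gamma)$. In particular, the theta graph gives a pairing
$$
(\ ,\ ):H(i,j,k)\otimes H(k^*,j^*,i^*)\to K ,
$$
which is symmetric and invariant under cyclic permutations. We write
$\langle\omega\rangle$ for its value on a tensor $\omega$.

\section{The modified Turaev-Viro sum}

\subsection{Algebraic data}
Let $G$ be an abelian group. We assume given classes of objects $\cat_g$,
$g\in G$, such that $\unit\in\cat_0$, $\cat_g^*\subset\cat_{-g}$,
$\cat_g\otimes\cat_{g'}\subset\cat_{g+g'}$, and all morphisms between objects
of different degrees vanish. Put $I^g=\{i\in I\mid V_i\in\cat_g\}$.

Let $X=-X$ be a subset of $G$ such that no finite union of translates of $X$
equals $G$. We call the elements of $G\setminus X$ \emph{generic}. For generic
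$g$ we assume that $I^g$ is a finite subset of $I_0$, that $\qd$ has no zero on
$I^g$, and that each object of $\cat_g$ is a finite direct sum of objects $V_i$
with $i\in I^g$. From now on, a \emph{label} is an element of $I^g$ for some
generic $g$.

The last datum is a function $\bb:I_0\to K$ with $\bb(i^*)=\bb(i)$ and
\begin{equation}\label{E:b}
\bb(j)=\sum_{i\in I^{g_1},\,k\in I^{g_2}}\bb(i)\bb(k)\dim H(j,i,k)
\end{equation}
whenever $j\in I^g$ and $g,g_1,g_2$ are generic with sum zero.

Let $i,j,k$ be labels of degrees $g_1$, $g_2$, $g_1+g_2$. Bending legs
identifies $H(i,j,k^*)$ with $\Hom(V_k,V_i\otimes V_j)$ and $H(k,j^*,i^*)$ with
$\Hom(V_i\otimes V_j,V_k)$. For $x$ and $y$ in these two spaces, cutting the
theta graph at $k$ gives
\begin{equation}\label{E:bigon}
y\circ x=\qd(k)^{-1}(x,y)\Id_{V_k}.
\end{equation}
Since $V_i\otimes V_j$ is a finite direct sum of objects $V_k$, the two spaces
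have finite dimension and the pairing is non-degenerate. Dual bases
$\{x_{k,\alpha}\}$ and $\{y_{k,\alpha}\}$ satisfy
\begin{equation}\label{E:fusion}
\sum_{k\in I^{g_1+g_2}}\qd(k)\sum_\alpha x_{k,\alpha}\circ y_{k,\alpha}
=\Id_{V_i\otimes V_j},
\end{equation}
as one sees by composing with each $x_{k,\alpha}$. The tensor
$\Omega=\sum_\alpha x_{k,\alpha}\otimes y_{k,\alpha}$ is independent of the
bases, and $\langle\Omega\rangle=\dim H(i,j,k^*)$.

\subsection{Triangulations}
We work in the PL category. Let $M$ be a closed connected oriented $3$-manifold
and $L\subset M$ a non-empty link. All triangulations, including those of
surfaces, are \emph{quasi-regular}: each simplex is embedded, but two simplices
may share several faces. In a \emph{triangulation of $(M,L)$}, the link is a
union of at least three edges. A vertex not on $L$ is \emph{free}. An
\emph{$H$-triangulation} is one without free vertices; in that case the bound
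on the number of edges is automatic.

An \emph{admissible coloring} is a $G$-valued $1$-cocycle $\Phi$ all of whose
values are generic. A \emph{state} $\varphi$ of $\Phi$ gives each oriented edge
$e$ a label in $I^{\Phi(e)}$, with $\varphi(-e)=\varphi(e)^*$. For an oriented
triangle $t=pqr$ put
$$
H(t)=H(\varphi(rp),\varphi(qr),\varphi(pq)).
$$
The tensor $\Omega$ above gives an element $\Omega_t\in H(t)\otimes H(-t)$.

Let $S$ be an oriented triangulated $2$-sphere with a state. Label its dual
graph and draw it in $S^2$ so that the vertex dual to $t$ carries $H(t)$.
Applying $\GG$ gives a linear form $|S|$ on $\bigotimes_tH(t)$. For an oriented
tetrahedron $\tau$, the form $|\partial\tau|$ is the modified $6j$-symbol.

\subsection{The invariance theorem}
For an $H$-triangulation $\T$ of $(M,L)$ and an admissible coloring $\Phi$, the
state sum of \cite{GPT} is
\begin{equation}\label{E:TV}
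TV(\T,L,\Phi)=\sum_\varphi\ \prod_{e\subset L}\bb(\varphi(e))
\prod_{e\not\subset L}\qd(\varphi(e))\
\Big(\bigotimes_\tau|\partial\tau|\Big)\Big(\bigotimes_t\Omega_t\Big).
\end{equation}
Here $\varphi$ runs over the states of $\Phi$, and $e$, $t$, $\tau$ run over
the edges, triangles and tetrahedra of $\T$.

\begin{theorem}[\cite{GPT}]\label{T:main}
The scalar $TV(\T,L,\Phi)$ is determined by the isotopy class of $L$ in $M$ and
the class $[\Phi]\in H^1(M;G)$.
\end{theorem}

The proof is prepared in the next two sections and completed in
Section~\ref{S:proof}.

\section{Cones and stars}\label{S:cones}

To \emph{contract along} a triangle $t$ means to insert $\Omega_t$. To
\emph{sum over} an edge means to sum over its labels with weight $\qd$.

\begin{lemma}\label{L:cone}
Let $B=u*D$ be the cone with apex $u$ over a triangulated disc $D$. Fix an
orientation and an admissible coloring of $B$, and a state on $\partial B$.
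Contract the $6j$-symbols of $B$ along all interior triangles and sum over all
interior edges. The result is $|\partial B|$.
\end{lemma}

\begin{proof}
We use induction on the number of interior edges of $D$. If there is none, $B$
is a tetrahedron. Otherwise $D$ has an interior edge $e=pq$ with
$p\in\partial D$. Put $t=u*e$.

Suppose that $q\in\partial D$. Then $t$ divides $B$ into two cones $B_1$ and
$B_2$. By induction, it remains to contract
$|\partial B_1|\otimes|\partial B_2|$ along $t$. Orient $t$ as a face of $B_1$
and fix vectors on the triangles of $\partial B$. The circle $\partial t$
crosses three edges of the dual graph of $\partial B$. It splits this graph
into two planar diagrams, whose values are vectors $z_1\in H(-t)$ and
$z_2\in H(t)$. Cutting at one of the three edges, we find
$$
|\partial B_1|(x)=(x,z_1),\qquad |\partial B_2|(y)=(z_2,y),\qquad
|\partial B|=(z_2,z_1)
$$
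for $x\in H(t)$ and $y\in H(-t)$. The claim is now the identity
$\sum_\alpha(x_\alpha,z_1)(z_2,y_\alpha)=(z_2,z_1)$ for dual bases.

Suppose that $q$ is interior. Slit $D$ along $e$ to obtain a disc $D_1$, and
put $B_1=u*D_1$. By induction, it remains to contract $|\partial B_1|$ along
$t$ and to sum over $uq$. In the dual graph of $\partial B_1$, the two copies
of $t$ are two vertices joined by the edge dual to $uq$. Compute $\GG$ by
cutting the edge dual to some edge of $\partial D$. Formula \eqref{E:fusion}
then replaces the two vertices and their joining edge by two parallel strands,
dual to $e$ and to $up$. What remains is the dual graph of $\partial B$.
\end{proof}

Let $v$ be a vertex of a triangulation of $M$ with an admissible coloring. The
tetrahedra at $v$, glued along the triangles at $v$, form a cone $v*S_v$ over a
sphere $S_v$. We call this cone the \emph{star} of $v$. Simplices of $S_v$ may
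be identified in $M$. This does no harm, since our formulas are identities of
multilinear forms with one argument for each triangle of the sphere.

\begin{corollary}\label{C:star}
Let $t$ be an oriented triangle at $v$. Fix labels on $S_v$ and on the sides of
$t$, and write $H(t)=H(j,i,k)$, where $j$ labels the side opposite to $v$.
Insert a tensor $\omega\in H(t)\otimes H(-t)$ at $t$, contract along the other
triangles at $v$, and sum over the edges at $v$ that are not sides of $t$. Then
the $6j$-symbols of the star give
$$
\qd(j)^{-1}\langle\omega\rangle\,|S_v|.
$$
\end{corollary}

\begin{proof}
Slit $S_v$ along the side of $t$ opposite to $v$. This gives a disc $D$, and
$v*D$ is the star cut open along $t$. By Lemma~\ref{L:cone}, we must evaluate
$|\partial(v*D)|$ with $\omega$ on the two copies of $t$. The dual graph of
$\partial(v*D)$ is that of $S_v$ with a bigon inserted in the edge labeled $j$.
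Cut outside the bigon and apply \eqref{E:bigon}.
\end{proof}

\section{Anchored state sums}

\subsection{Anchor tensors}
We need the following property, which is clear when no $I^g$ with $g$ generic is
empty and no product $V_j\otimes V_i$ is zero.

\begin{lemma}\label{L:labels}
After discarding labels that do not contribute to \eqref{E:TV}, we may assume
the following. If $g,g_1,g_2$ are generic with sum zero and $j\in I^g$, then
$H(j,i,k)\ne0$ for some $i\in I^{g_1}$ and $k\in I^{g_2}$.
\end{lemma}

\begin{proof}
Call $V\in\cat_g$ \emph{divisible} if, for every $a\in G$, it is a retract of
some $W\otimes W'$ with $W\in\cat_a$ and $W'\in\cat_{g-a}$. This property
passes to duals, to retracts, and to tensor products with homogeneous objects.
We keep the labels $j$ for which $V_j$ is divisible. If three labels satisfy
$H(j,i,k)\neq0$, then $V_{k^*}$ is a retract of $V_j\otimes V_i$, and likewise
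after cyclic permutations. So all three are kept as soon as one is.

Suppose that $j\in I^g$ and $\bb(j)\ne0$. By \eqref{E:b}, each splitting of $g$
into two generic summands makes $V_j$ a retract of some $V_i\otimes V_k$ with
these degrees and with $\bb(i)\bb(k)\ne0$. Given $a$, choose $x$ and then $y$
in $G$ so that all terms are generic in the splittings
$$
g=x+(g-x),\quad g-x=(y-x)+(g-y),\quad y-x=(a-x)+(y-a).
$$
Then $V_j$ is a retract of a product of four objects of degrees $x$, $a-x$,
$y-a$, $g-y$. The first two have total degree $a$, so $j$ is kept.

It follows that \eqref{E:b} and \eqref{E:fusion}, and with them
Section~\ref{S:cones}, hold for the kept labels alone. In a non-zero term of
\eqref{E:TV}, the labels on $L$ are kept and all $H(t)$ are non-zero. As $M$ is
connected, all labels of that term are kept. Finally, if $j$ is kept, then
$V_{j^*}$ is a retract of some $W\otimes W'$ with degrees $g_1,g_2$.
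Decomposing $W$ and $W'$ yields $i$ and $k$.
\end{proof}

For all $j,g_1,g_2$ as in the lemma, we choose once and for all tensors
$\rho_{jik}\in H(j,i,k)\otimes H(k^*,i^*,j^*)$ such that
\begin{equation}\label{E:rho}
\sum_{i\in I^{g_1},\,k\in I^{g_2}}\qd(i)\qd(k)\langle\rho_{jik}\rangle=\qd(j).
\end{equation}
This is possible because the pairing is non-degenerate; a single non-zero
tensor suffices.

\subsection{Anchorings}
Let $\T$ be any triangulation of $(M,L)$ and $\Phi$ an admissible coloring.

\begin{definition}
A \emph{partial anchoring} is a sequence $(v_1,t_1),\dots,(v_n,t_n)$, where the
$v_s$ are distinct free vertices and $t_s$ is an oriented triangle at $v_s$
whose other two vertices belong to $L\cup\{v_1,\dots,v_{s-1}\}$. We call $t_s$
the \emph{anchor} of $v_s$. The sequence is an \emph{anchoring} if it contains
every free vertex.
\end{definition}

\begin{lemma}\label{L:extend}
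Let $u$ be any vertex. A partial anchoring whose triangles avoid $u$ can be
continued, still avoiding $u$, until it contains all free vertices other
than~$u$.
\end{lemma}

\begin{proof}
Continue it as long as possible. Let $W$ be the set of vertices other than $u$
that are anchored or lie on $L$. If a tetrahedron has two vertices in $W$, then
by maximality all its vertices other than $u$ are in $W$. Each of its faces
then has two vertices in $W$, and hence so does each adjacent tetrahedron. Some
tetrahedron has two vertices in $W$, since $L$ has an edge avoiding $u$. The
lemma follows because $M$ is connected.
\end{proof}

Thus every partial anchoring extends to an anchoring. Moreover, any free vertex
not yet anchored can be put last, with any triangle at that vertex as its
anchor.

The triangles of an anchoring are distinct, since $v_s$ lies in no triangle
before $t_s$. Define $Z(\T,L,\Phi)$ by the right-hand side of \eqref{E:TV},
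with $\Omega_{t_s}$ replaced by $\rho_{jik}$ for each $s$. Here
$H(t_s)=H(j,i,k)$ and $j$ labels the side opposite to $v_s$. This sum depends
on the pairs $(v_s,t_s)$ but not on their order. On an $H$-triangulation it
equals $TV$.

The last vertex $v$ of an anchoring lies in no anchor but its own. So
Corollary~\ref{C:star} and \eqref{E:rho} give:
\begin{equation}\label{E:last}
\text{the star of $v$, summed over all edges at $v$, contributes $|S_v|$.}
\end{equation}
This contribution involves neither the anchor of $v$ nor the values of $\Phi$
on the edges at $v$.

\begin{proposition}\label{P:anchors}
The sum $Z(\T,L,\Phi)$ is independent of the anchoring. It takes the same value
on two admissible colorings that differ only on the edges at one free vertex.
\end{proposition}

\begin{proof}
We show that all anchorings beginning with a partial anchoring $P$ give the
same sum, by downward induction on the length of $P$. This is trivial if $P$ is
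an anchoring. Otherwise let $(u,t)$ and $(u',t')$ be two possible next terms.
By induction, it suffices to find an anchoring beginning with $P,(u,t)$ and an
anchoring beginning with $P,(u',t')$ that give equal sums.

If $u\ne u'$, extend $P,(u,t),(u',t')$ to an anchoring. Exchanging these two
terms gives the second anchoring.

If $u=u'$, use Lemma~\ref{L:extend} to continue $P$ to a sequence $P,Q$ that
avoids $u$ and anchors all other free vertices. By \eqref{E:last}, the
anchorings $P,Q,(u,t)$ and $P,Q,(u,t')$ give equal sums. They can be reordered
as $P,(u,t),Q$ and $P,(u,t'),Q$.

For the second claim, put the given vertex last and apply \eqref{E:last}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We first move the link across a triangle.

\begin{lemma}\label{L:triangle}
Let $t$ be a triangle of $\T$ with a side $e\subset L$ whose opposite vertex
$v$ is free. Let $L^+$ be obtained from $L$ by replacing $e$ with the other two
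sides of $t$. Then $Z(\T,L^+,\Phi)=Z(\T,L,\Phi)$.
\end{lemma}

\begin{proof}
Take an anchoring for $L$ that ends with $(v,t)$. Without its last term, it is
an anchoring for $L^+$. Fix the labels of the edges not at $v$, and let $j$ be
the label of $e$. For $L$, the edge $e$ and the star of $v$ contribute
$\bb(j)|S_v|$, by \eqref{E:last}. For $L^+$, Corollary~\ref{C:star} with
$\omega=\Omega_t$ and \eqref{E:b} show that they contribute
$$
\qd(j)\sum_{i,k}\bb(i)\bb(k)\,\qd(j)^{-1}\dim H(j,i,k)\,|S_v|=\bb(j)|S_v|.
$$
All other factors agree.
\end{proof}

Next we change the triangulation. Suppose that some tetrahedra at a vertex $u$,
glued along some of their common faces, form a cone $B=u*D$ over a disc. We
allow further identifications of $\partial B$ in $M$. To \emph{recenter} $B$ is
to retriangulate it as $v*\partial B$, where $v$ is a new interior vertex. For
example, the tetrahedra containing an edge, a triangle or a tetrahedron
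$\sigma$ form such a cone, with any vertex of $\sigma$ as apex. Recentering
this cone is the stellar subdivision, or \emph{starring}, of $\sigma$.

\begin{lemma}\label{L:recenter}
Let $\T_1$ be obtained from $\T$ in one of the following ways:
\begin{enumerate}
\item by recentering a cone that has no interior edge in $L$;
\item by starring an edge of $L$ that lies in a triangle with a free vertex;
\item by barycentric subdivision.
\end{enumerate}
Then for each admissible coloring $\Phi$ of $\T$ there is an admissible
coloring $\Phi_1$ of $\T_1$ with $[\Phi_1]=[\Phi]$ and
$Z(\T_1,L,\Phi_1)=Z(\T,L,\Phi)$.
\end{lemma}

\begin{proof}
(1) On the ball $B=u*D$, the cocycle $\Phi$ is the coboundary of a function on
the vertices. Extend this function to $v$ so that the new edges get generic
values; only finitely many translates of $X$ must be avoided. This defines
$\Phi_1$. It agrees with $\Phi$ outside an open $3$-cell, so
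$[\Phi_1]=[\Phi]$.

By Lemma~\ref{L:extend}, we can anchor the free vertices of $\T$ other than $u$
on triangles avoiding $u$. If $u$ is free, anchor it on a triangle of
$\partial B$. No anchor is interior to $B$, so we obtain an anchoring of $\T_1$
by adding $v$ last. The ball contributes $|\partial B|$ to the sum for $\T$ by
Lemma~\ref{L:cone}, and to the sum for $\T_1$ by \eqref{E:last}.

(2) Let $ab$ be the edge and $abc$ the triangle. By Lemma~\ref{L:triangle}, we
may reroute the link along $acb$. By (1), we may then star $ab$ at a point $v$.
The routes $acb$ and $avb$ give the same sum, because Lemma~\ref{L:triangle}
turns each of them into $avcb$.

(3) Star the tetrahedra of $\T$, then its triangles, then its edges. When an
edge is starred, it lies in a triangle with the barycenter of a tetrahedron,
which is free. So every step is of type (1) or (2).
\end{proof}

\begin{lemma}\label{L:gauge}
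Every $h\in H^1(M;G)$ is represented by an admissible coloring $\Phi$ of $\T$,
and $Z(\T,L,\Phi)$ is the same for all such $\Phi$.
\end{lemma}

\begin{proof}
Let $\Phi$ be any cocycle representing $h$, and let $f$ be a $0$-cochain.
Choose a $0$-cochain $g$, one vertex at a time, so that for each oriented edge
$e$ from $p$ to $q$,
$$
\Phi(e)+g(q)-x\notin X\qquad\text{for } x\in\{0,f(p),g(p)\}.
$$
As $p\neq q$, each choice must avoid only finitely many translates of $X$. Then
$\Phi+\delta g$ is admissible, which proves the first claim. Suppose that
$\Phi$ and $\Phi+\delta f$ are admissible. Change the $0$-cochain from $0$ to
$g$ and then to $f$, one vertex at a time. This joins the two colorings through
admissible ones.

For the second claim we may assume, by Lemma~\ref{L:recenter}(3), that $\T$ is
a barycentric subdivision. By the previous paragraph, it suffices to compare
two colorings that differ only at one vertex $v$. If $v$ is free, apply
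Proposition~\ref{P:anchors}.

If $v\in L$, we push the link off $v$. Since $\T$ is barycentric, it is
simplicial, the neighbors $a,b$ of $v$ along $L$ are the only vertices of $S_v$
on $L$, and they are not adjacent. Take a simple edge path
$a,c_1,\dots,c_n,b$ in $S_v$. Applying Lemma~\ref{L:triangle} $n$ times, and
then once in reverse, changes the route of the link as follows:
$$
avb\ \to\ ac_1vb\ \to\ \cdots\ \to\ ac_1\cdots c_nvb\ \to\ ac_1\cdots c_nb .
$$
The sum is unchanged for both colorings, and $v$ is now free.
\end{proof}

We may therefore write $Z(\T,L,h)$. This scalar is preserved by the three
operations of Lemma~\ref{L:recenter}.

\begin{lemma}\label{L:subdivision}
If $\T$ is simplicial and $\T_1$ is a linear subdivision of $\T$, then
$Z(\T_1,L,h)=Z(\T,L,h)$.
\end{lemma}

\begin{proof}
Embed $\T$ linearly in some $\R^N$. Consider finite decompositions $C$ of $M$
into relatively open convex polytopes, called cells, such that $L$ and the
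boundary of each cell are unions of cells. A choice of a point $\hat c$ in each
cell $c$ gives a derived triangulation $C'$, whose simplices correspond to
chains of cells. Two choices differ by a homeomorphism that preserves each cell
and so is homotopic to the identity. Hence $z(C)=Z(C',L,h)$ depends only on
$C$. By Lemma~\ref{L:recenter}(3), we must show that $z(\T)=z(\T_1)$.

Choose finitely many hyperplanes such that each simplex of $\T_1$ is an
intersection of closed half-spaces bounded by them. Cutting $\T$ or $\T_1$ by
all of them gives the same decomposition, formed by the faces of the
arrangement that lie in $M$. We cut by one hyperplane at a time, and bisect the
cells that it crosses in order of increasing dimension. So it suffices to show
that $z$ is unchanged when one cell $c$, whose boundary has already been cut,
is divided into two halves $c_1,c_2$ and a wall $w$.

Take $\hat c=\hat w$. The hyperplane divides $\partial c$ into two closed balls
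$E_1,E_2$ of dimension $\dim c-1$. Let $\Lambda\subset C'$ be spanned by the
chosen points of the cells that have $c$ in their boundary. As $M$ is a
$3$-manifold, $\Lambda$ is a circle, two points, or empty, for $\dim c=1,2,3$
respectively. Thus each join $D_s=E_s'*\Lambda$ is a disc, and the star of
$\hat c$ in $C'$ is the union of the cones $\hat c*D_1$ and $\hat c*D_2$.
Moreover,
$$
\partial(\hat c*D_s)=(\partial c_s)'*\Lambda\qquad(s=1,2).
$$
So recentering these two cones at $\hat c_1$ and $\hat c_2$ gives exactly the
derived triangulation of the new decomposition.

If $c\not\subset L$, then $\hat c$ is free, and Lemma~\ref{L:recenter}(1)
applies to both cones. If $c\subset L$, the two operations star edges of $L$.
The vertices of $\Lambda$ are free, so Lemma~\ref{L:recenter}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
An ambient isotopy transports a triangulation and its coloring without changing
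the state sum or the cohomology class. So it suffices to compare two
$H$-triangulations $\T_1,\T_2$ of the same pair $(M,L)$, with admissible
colorings $\Phi_1,\Phi_2$ in the same class $h$. Their barycentric subdivisions
are simplicial triangulations of the PL manifold $M$. Hence they have a common
subdivision $\T$, linear with respect to each of them \cite[Chapter 2]{RS}.
Lemmas~\ref{L:recenter}--\ref{L:subdivision} give
\[
TV(\T_1,L,\Phi_1)=Z(\T,L,h)=TV(\T_2,L,\Phi_2).\qedhere
\]
\end{proof}

\begin{remark}
The proof shows that $Z$ computes the invariant on every triangulation of
$(M,L)$. It also explains why the contraction has to be altered at a free
vertex. Closing one strand in \eqref{E:fusion} and applying \eqref{E:bigon}
gives
$$
\sum_{i,k}\qd(i)\qd(k)\dim H(j,i,k)=\qd(j)\,\mathcal D,\qquad
\mathcal D=\sum_{i\in I^{g_1}}\qd(i)\qdim(V_i).
$$
If $\mathcal D\ne0$, then $\rho=\mathcal D^{-1}\Omega$ satisfies \eqref{E:rho},
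and an anchor is just the vertex weight $\mathcal D^{-1}$ of \cite{TV,BW}. If
the quantum dimensions vanish, then $\mathcal D=0$, and by
Corollary~\ref{C:star} a single free vertex makes the unaltered sum zero.
\end{remark}

\end{document}
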